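# The error of the Fisher-information formula for mutual information: dimension-free bounds and the exact leading term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zhang proposed an approximation $I_G$ to the mutual information $I$ between a $K$-dimensional stimulus and $N$ neurons, and stated that $I=I_G+O(1/N)$ for fixed $K$. We prove non-asymptotic upper and lower bounds on $I-I_G$ for every $K$ and $N$. For regular models we find the leading term of $I-I_G$ throughout the range $K=o(N)$. For logistic neurons with random receptive fields, the mean error is asymptotic to $c_1K/N+c_2K^3/N^2$. In that model $I_G$ is accurate exactly when $K=o(N^{2/3})$, while the classical Fisher formula fails at $K\asymp N^{1/2}$.

## 1. Previous results

Let $X\in\mathbb R^K$ have density $p$ and entropy $h(X)$. Let $R$ be the response of $N$ neurons, with Fisher matrix $J(x)$. Put $I=I(X;R)$, $G=J-\nabla^2\ln p$, and

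$$I_F=h(X)+\tfrac12\mathbb E\ln\det\frac{J(X)}{2\pi e},\qquad I_G=h(X)+\tfrac12\mathbb E\ln\det\frac{G(X)}{2\pi e}.$$

**Fixed dimension.** The relation $I=I_F+o(1)$ is classical; see Clarke–Barron [2] and Brunel–Nadal [3]. The main theorem of Huang and Zhang [1, Theorem 2.1] states that $I=I_G+O(1/N)$, with unspecified dependence on $K$. Long et al. [4] give a related $O(1/N)$ approximation in experimental design.

**Non-asymptotic bounds.** Efroimovich's inequality gives $I\le h(X)+\frac12\ln\det(\mathbb EG/2\pi e)$. Aras, Lee, Pananjady and Courtade [5] discuss and extend it. These bounds are one-sided and average the Fisher information inside the logarithm. The resulting Jensen gap generally does not vanish as $N\to\infty$.

**Growing dimension.** Gaussian approximation of a posterior requires $K^2=o(N)$ in general [6]. Katsevich and Katsevich [7] expand the logarithm of a Laplace integral with remainder $O(K^{L+1}/N^L)$, up to logarithms for small $K$. They work in the regime $K^{L+1}/N^L\to0$ and assume operator-norm bounds on $2L+2$ derivatives. Their expansion concerns a single integral at its mode, rather than $I-I_G$, and their general bound on its first correction is $O(K^2/N)$.

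## 2. New results

### Setting

For each $r$, assume that $x\mapsto p(x)p(r|x)$ is $C^1$ on $\mathbb R^K$, is positive exactly on an open set $\Omega$ independent of $r$, and is $C^2$ there. Write

$$V_r(x)=-\ln p(x|r),\qquad H_r=\nabla^2V_r,\qquad G(x)=\mathbb E[H_R(x)\mid X=x].$$

The last formula is the usual information identity, also assumed in [1]. When arguments are omitted, functions are evaluated at $(X,R)$. Assume that $G\succ0$, that $h(X)$ is finite, and that

$$\Lambda:=2+\mathbb E\big[\,|X|+|\nabla V|+\operatorname{tr}G+\operatorname{tr}G^{-1}\big]<\infty .$$

The neurons need not be independent.

For a tensor $T$ of order $j$, let $\|T\|$ be its Frobenius norm and $\|T\|_{\rm op}$ its norm as a multilinear form. Then

$$\|T\|^2\le K^{j-1}\|T\|_{\rm op}^2. \tag{1}$$

For $M\succ0$, let $\|T\|_M$ be the Frobenius norm after applying $M^{-1/2}$ to every index. Define

$$\tau=\mathbb E\|\nabla G\|_G^2,\qquad \beta=\mathbb E\|H-G\|_G^2,\qquad \kappa=\mathbb E\|\nabla^3V\|_G^2 .$$

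The letter $C$ denotes absolute constants.

### Statements

**Theorem 1 (every $K$ and $N$).** Suppose $\beta<\infty$.

**(a)** If $\Omega=\mathbb R^K$ and $G$ is $C^1$, then
$$I\le I_G+\tau/4 .$$

**(b)** Let $S(r)\subset\Omega$ be a measurable family of open convex sets, possibly empty, such that $H_r\succeq G/2$ on $S(r)$. With $\delta=\mathbb P(X\notin S(R))$,
$$I\ge I_G-\tfrac34\beta-CK\delta\ln(\Lambda/\delta).$$

**(c)** In the setting of (a), suppose $H_r$ does not depend on $r$, as in every canonical exponential family. Then
$$0\le I-I_G\le\tau/6 .$$

Parts (a) and (c) need no concentration of the posterior and no bound on the condition number of $G$.

For example, take a Gaussian prior and
$$p(r|x)\propto\prod_n\exp\{r_nw_n\cdot x-\psi(w_n\cdot x)\},$$
with $\psi(t)=e^t$ (Poisson) or $\psi(t)=\ln(1+e^t)$ (logistic). Here $|\psi'''|\le\psi''$ and
$$\|\nabla G\|_G^2=\sum_{n,m}\psi'''(w_n\cdot x)\,\psi'''(w_m\cdot x)\,(w_n^TG^{-1}w_m)^3 .$$
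So for arbitrary weights $w_n$,
$$0\le I-I_G\le\tfrac16\,\mathbb E\Big[\operatorname{tr}\big((G^{-1}J)^2\big)\max_n w_n^TG^{-1}w_n\Big].$$
This holds even when $N<K$, where $I_F=-\infty$.

**Theorem 2 (the leading term for $K=o(N)$).** Consider a sequence of models with $K=o(N)$ and $V_r\in C^4(\Omega)$. Let $A\ge1$ and $\eta>1$ be constants, and let $a=a_N\to0$ satisfy $Na^2\ge K+\ln^2N$. Assume:

**(H1)** $\Lambda\le N^A$ and $\mathbb E\|H-G\|_G^4+\mathbb E\|\nabla^3V\|_G^4\le A(K^2/N)^2$.

**(H2)** There is a decoder $\hat x(R)$ such that, with probability at least $1-AN^{-\eta}$:

- the eigenvalues of $G$ lie in $[N/A,AN]$;
- $|\hat x-X|$, $|\nabla V|/N$ and $\|H-G\|_{\rm op}/N$ are at most $a$;
- the ball $|y-X|\le\sqrt a$ lies in $\Omega$, and on it $\|\nabla^jV_R(y)\|_{\rm op}\le AN$ for $j=3,4$.

Then $\kappa,\beta=O(K^2/N)$ and
$$I=I_G+\frac{\kappa}{12}-\frac{\beta}{4}+o\!\left(\frac{K^2}{N}\right).$$

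The posterior need not be log-concave, and $K^2/N$ may diverge. For fixed $K$, the theorem identifies the $1/N$ term left unspecified in [1]. Section 8 verifies the hypotheses for nonlinear tuning with correlated Gaussian noise and shows that the order $K^2/N$ is attained.

These hypotheses differ from those of [1]; in particular, they use more derivatives. Some change is necessary: Section 8 also gives two counterexamples to the $O(1/N)$ statement as written there.

**Theorem 3 (a sharp threshold).** Let $\ln^2N\le K=o(N)$ and $X\sim\mathcal N(0,\mathrm{Id}/K)$. Take logistic neurons, $\psi(t)=\ln(1+e^t)$, with independent weights $w_n\sim\mathcal N(0,\mathrm{Id})$. Compute $I,I_G,I_F$ with the weights fixed. Then

$$\mathbb E_w|I-I_G|=(1+o(1))\Big(c_1\frac KN+c_2\frac{K^3}{N^2}\Big),\qquad \mathbb E_w[I-I_F]\ge(2-o(1))\frac{K^2}N .$$

With $Z\sim\mathcal N(0,1)$ and $m_j=\mathbb E[Z^j\psi''(Z)]$, the constants are

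$$c_1=\frac{(\mathbb E[Z\psi'''(Z)])^2}{4m_0^2m_2}>0,\qquad c_2=\frac{\mathbb E[\psi'''(Z)^2]}{12m_0^3}>0 .$$

Thus, in this range, the mean error of $I_G$ tends to zero if and only if $K=o(N^{2/3})$.

To my knowledge, all three theorems are new. The lower bounds in Theorem 1 apply the reverse log-Sobolev inequality of [8, 9]. The upper bounds use Cordero-Erausquelin's transport method [10] with a matrix weight, a device found in work of Serre [11] and Pham [12]. The new ingredients are estimate (5), which removes the dimension and the condition number, and Lemma 5, which evaluates the reverse log-Sobolev deficit with a dimension-free error.

## 3. Reduction to the posterior

Put $W=\frac K2\ln(2\pi e)-V-\frac12\ln\det G$. Since $I=h(X)-\mathbb EV$,

$$I-I_G=\mathbb EW. \tag{2}$$

The next lemma shows that $W$ is integrable and controls rare events.

**Lemma 4.** For any event $\mathcal A$ of probability $\delta$,
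$$\mathbb E\big[1_{\mathcal A}(K+|V|+|\ln\det G|)\big]\le CK\delta\ln(\Lambda/\delta).$$

*Proof.* Let $f_r=p(\cdot|r)$ and $f=f_R(X)$. Hölder's inequality and the $L^1$ Sobolev inequality give
$$\int f_r^{1+1/K}\le\|f_r\|_{K/(K-1)}\le\|\nabla f_r\|_1 .$$
Hence $\mathbb Ef^{1/K}\le\mathbb E|\nabla V|$. The probability density $g(x)=\prod_i\frac12(1+|x_i|)^{-2}$ satisfies $\mathbb E[g(X)/f]\le1$. Therefore
$$Y=2+|X|+f^{1/K}+g(X)/f+\operatorname{tr}G+\operatorname{tr}G^{-1}$$
has $\mathbb EY\le\Lambda+1$.

Now $-V\le K\ln Y$, $V=\ln(g/f)-\ln g\le4K\ln Y$, and $|\ln\det G|\le K\ln Y$. Jensen's inequality gives $\mathbb E[1_{\mathcal A}\ln Y]\le\delta\ln(\mathbb EY/\delta)$. ∎

For a log-concave probability measure $\nu=e^{-U}dx$, define the affine-invariant deficit
$$D(\nu)=\tfrac K2\ln(2\pi e)-h(\nu)-\tfrac12\mathbb E_\nu\ln\det\nabla^2U .$$
The *reverse log-Sobolev inequality* states that $D(\nu)\ge0$. It is due to Artstein-Avidan, Klartag, Schütt and Werner [8]. It holds for every convex $U:\mathbb R^K\to\mathbb R\cup\{+\infty\}$ by [9, Theorem 1].

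Let $S(r)\subset\Omega$ be open convex sets on which $H_r\succ0$. Put $\mathcal E=\{X\in S(R)\}$ and $\delta=\mathbb P(\mathcal E^c)$. Let $\pi_r$ be the posterior mass of $S(r)$, and let $\nu_r$ be the posterior conditioned on $S(r)$. Its density is $e^{-V_r}/\pi_r$, so
$$\mathbb E\big[1_{\mathcal E}\big(W-\tfrac12\ln\det(G^{-1}H)\big)\,\big|\,R=r\big]=\pi_rD(\nu_r)+\pi_r\ln\pi_r .$$
Both sides are zero when $\pi_r=0$. Since $|\pi_r\ln\pi_r|\le1-\pi_r$, Lemma 4 gives

$$\Big|I-I_G-\mathbb E[\pi_RD(\nu_R)]-\tfrac12\mathbb E\big[1_{\mathcal E}\ln\det(G^{-1}H)\big]\Big|\le CK\delta\ln(\Lambda/\delta), \tag{3}$$

whenever $1_{\mathcal E}\ln\det(G^{-1}H)$ is integrable.

## 4. Proof of Theorem 1

### Lower bounds

Let $B=G^{-1/2}(H-G)G^{-1/2}$. Then $\mathbb E\operatorname{tr}B=0$ and $\mathbb E\|B\|^2=\beta$. For any event $\mathcal E$ of probability $1-\delta$, Cauchy–Schwarz on its complement gives

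$$|\mathbb E[1_{\mathcal E}\operatorname{tr}B]|\le\sqrt{K\delta\beta}\le(K\delta+\beta)/2 . \tag{4}$$

In (b), $B\succeq-\mathrm{Id}/2$ on $\mathcal E$. Thus $\operatorname{tr}B-\|B\|^2\le\ln\det(\mathrm{Id}+B)\le\operatorname{tr}B$ there. Combining this with (3), (4) and $D\ge0$ proves (b).

In (c), take $S(r)=\mathbb R^K$. Then $\beta=\delta=0$, so $I\ge I_G$.

### Upper bounds

Assume $\tau<\infty$. Put $\Gamma=G^{-1/2}$ and $Q=\sum_{ijk}\partial_i\Gamma_{jk}\,\partial_j\Gamma_{ik}$.

**Step 1: a pointwise estimate.** The quantity $Q$ is invariant under orthogonal changes of coordinates. At a given point we may therefore assume $G=\operatorname{diag}(s_i^2)$ with $s_i>0$. Put $T_{ijk}=\partial_iG_{jk}/(s_is_js_k)$, so that $\|T\|=\|\nabla G\|_G$. Differentiating $\Gamma^{-2}=G$ gives
$$\partial_i\Gamma_{jk}=-\frac{s_i}{s_j+s_k}T_{ijk}.$$
Consequently,
$$Q=\sum_{ijk}\omega_{ijk}T_{ijk}T_{jik},\qquad \omega_{ijk}=\frac{s_is_j}{(s_i+s_k)(s_j+s_k)} .$$
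Since $\omega_{ijk}=\omega_{jik}$, we have $|Q|\le\sum\omega_{ijk}T_{ijk}^2$. Moreover,
$$\omega_{ijk}+\omega_{ikj}+\omega_{jki}=1-\frac{2s_is_js_k}{(s_i+s_j)(s_j+s_k)(s_i+s_k)}\le1 .$$
The tensor $T$ is always symmetric in $j,k$. In case (c) it is fully symmetric, because $\nabla G=\nabla^3V$. Averaging the weights over these symmetries yields

$$|Q|\le\tfrac12\|\nabla G\|_G^2\ \text{ in general},\qquad |Q|\le\tfrac13\|\nabla G\|_G^2\ \text{ in case (c)}. \tag{5}$$

**Step 2: integration by parts.** Fix $r$, and let $\mu=e^{-V_r}dx$. For almost every $r$, the functions $V_r$, $\ln\det G$, $\operatorname{tr}(G^{-1}H_r)$, $\|T\|^2$ and $\operatorname{tr}G^{-1}$ are $\mu$-integrable.

For a smooth compactly supported vector field $v$, two integrations by parts give

$$\mathbb E_\mu(v\cdot\nabla V_r-\operatorname{div}v)^2=\mathbb E_\mu\Big[v^TH_rv+\sum_{ij}\partial_iv_j\,\partial_jv_i\Big]. \tag{6}$$

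Mollification extends this to compactly supported $C^1$ fields.

Choose smooth compactly supported cutoffs $0\le\chi_n\le1$ with $\chi_n\to1$ pointwise and $|\nabla\chi_n|\le1/n$. Define a vector field $\zeta_n$ whose $k$th component is $v\cdot\nabla V_r-\operatorname{div}v$ for $v=\chi_n\Gamma e_k$. Summing (6) over $k$ gives
$$\mathbb E_\mu|\zeta_n|^2=\mathbb E_\mu\Big[\chi_n^2\big(\operatorname{tr}(G^{-1}H_r)+Q\big)+2\chi_n\nabla\chi_n\cdot b+|\Gamma\nabla\chi_n|^2\Big],$$
where $b_i=\sum_{jk}\Gamma_{jk}\partial_j\Gamma_{ik}$.

In the coordinates of Step 1, $b_i=-\sum_jT_{jij}/(s_i+s_j)$. Hence $|b|^2\le\|T\|^2\operatorname{tr}G^{-1}$, and $|b|$ is integrable. It follows that

$$\mathbb E_\mu|\zeta_n|^2\longrightarrow\mathbb E_\mu[\operatorname{tr}(G^{-1}H_r)+Q]. \tag{7}$$

**Step 3: transport.** By the theorems of Brenier and McCann [13], there is a convex function $\phi$ whose gradient pushes $\mu$ to $\mathcal N(0,\mathrm{Id})$. Its Alexandrov Hessian satisfies
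$$e^{-V_r}=(2\pi)^{-K/2}e^{-|\nabla\phi|^2/2}\det\nabla^2\phi\quad\text{a.e.}$$
Take logarithms and use $\mathbb E_\mu|\nabla\phi|^2=K$. The eigenvalues of $\Gamma\nabla^2\phi$ are positive, so
$$\mathbb E_\mu W=\mathbb E_\mu\ln\det(\Gamma\nabla^2\phi)\le\mathbb E_\mu\operatorname{tr}(\Gamma\nabla^2\phi)-K .$$
The distributional Hessian of a convex function dominates its Alexandrov Hessian. Testing against the positive semidefinite field $\chi_ne^{-V_r}\Gamma$ gives
$$\mathbb E_\mu[\chi_n\operatorname{tr}(\Gamma\nabla^2\phi)]\le\mathbb E_\mu[\nabla\phi\cdot\zeta_n]\le\tfrac K2+\tfrac12\mathbb E_\mu|\zeta_n|^2 .$$
By Fatou's lemma and (7),
$$\mathbb E_\mu W\le\tfrac12\mathbb E_\mu[\operatorname{tr}(G^{-1}H_r)-K+Q].$$
Finally, average over $r$. Since $\mathbb E\operatorname{tr}(G^{-1}H)=K$, equation (2) gives $I-I_G\le\frac12\mathbb EQ$. Now apply (5). ∎

## 5. The deficit of a nearly Gaussian measure

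We use the Brascamp–Lieb inequality [14] in the following form. If $\nu\propto e^{-U}$ on a convex set and $\nabla^2U\succeq\alpha\,\mathrm{Id}$ there, with $\alpha>0$, then $\operatorname{Var}_\nu f\le\alpha^{-1}\mathbb E_\nu|\nabla f|^2$.

The next proof is a semigroup argument in the style of Bakry and Émery [15].

**Lemma 5.** Let $u\in C_c^4(\mathbb R^K)$ satisfy $\|\nabla^2u\|_{\rm op}\le\epsilon\le1/4$. Let $\mu\propto e^{-|x|^2/2-u}$ and $\sigma^2=\mathbb E_\mu\|\nabla^3u\|^2$. Then
$$\tfrac1{12}\|\mathbb E_\mu\nabla^3u\|^2-C\epsilon\sigma^2\le D(\mu)\le\tfrac1{12}\sigma^2+C\epsilon\sigma^2 .$$

*Proof.* Let $Y\sim\mu$ and $Z\sim\mathcal N(0,\mathrm{Id})$ be independent. Put $c=e^{-t}$ and $b^2=1-c^2$. The law $\mu_t$ of $Y_t=cY+bZ$ is proportional to $e^{-|x|^2/2-u_t}$, where
$$e^{-u_t(x)}=\mathbb Ee^{-u(cx+bZ)}.$$
Write $\mathbb E_t=\mathbb E_{\mu_t}$, $H_t=\mathrm{Id}+\nabla^2u_t$ and $T_t=\nabla^3u_t$.

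For $t>0$, the function $u_t$ and all its spatial derivatives are bounded. These derivatives tend to zero uniformly as $t\to\infty$. As $t\to0$, $u_t\to u$ uniformly with three derivatives. This justifies the differentiations and limits below.

**The Hessian bound persists.** Differentiating the density of $Y_t$ gives
$$H_t(y)=b^{-2}\mathrm{Id}-c^2b^{-4}\operatorname{Cov}(Y\mid Y_t=y).$$
The potential of this conditional law has Hessian eigenvalues between $1-\epsilon+c^2/b^2$ and $1+\epsilon+c^2/b^2$. By Brascamp–Lieb and Cramér–Rao, its covariance has eigenvalues between the reciprocals of these numbers. The eigenvalues of $H_t$ therefore lie between the two values of $\alpha/(c^2+b^2\alpha)$ at $\alpha=1\pm\epsilon$. In particular, $\|\nabla^2u_t\|_{\rm op}\le\epsilon$.

**Evolution equations.** We have $\partial_tu_t=\Delta u_t-x\cdot\nabla u_t-|\nabla u_t|^2$. Define
$$\mathcal L=\partial_t-\Delta+(x+2\nabla u_t)\cdot\nabla .$$
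The identities
$$\tfrac d{dt}\mathbb E_tF=\mathbb E_t[\partial_tF+\Delta F-x\cdot\nabla F],\qquad \mathbb E_t[\Delta F-(x+\nabla u_t)\cdot\nabla F]=0$$
imply $\frac d{dt}\mathbb E_tF=\mathbb E_t\mathcal LF$. Differentiating the equation for $u_t$ gives

$$\mathcal LH_t=2H_t-2H_t^2,\qquad \mathcal LT_t=-3T_t-2P_t . \tag{8}$$

Here $P_t$ is the sum of the three tensors obtained by applying $\nabla^2u_t$ to one index of $T_t$. Thus $\|P_t\|\le3\epsilon\|T_t\|$.

**An identity for the deficit.** Put
$$\Theta_t=\sum_i\operatorname{tr}\big[(H_t^{-1}\partial_iH_t)^2\big]=(1+O(\epsilon))\|T_t\|^2 .$$
By (8), $\mathcal L\ln\det H_t=2K-2\operatorname{tr}H_t+\Theta_t$. De Bruijn's identity reads $\frac d{dt}h(\mu_t)=\mathbb E_t\operatorname{tr}H_t-K$. The trace terms cancel, leaving $\frac d{dt}D(\mu_t)=-\frac12\mathbb E_t\Theta_t$. Since $D(\mu_t)\to0$,

$$D(\mu)=\frac{1+O(\epsilon)}2\int_0^\infty\mathbb E_t\|T_t\|^2\,dt . \tag{9}$$

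**Upper bound.** By (8),
$$\mathcal L\|T_t\|^2=2\langle T_t,\mathcal LT_t\rangle-2\|\nabla T_t\|^2\le-(6-12\epsilon)\|T_t\|^2 .$$
Hence $\mathbb E_t\|T_t\|^2\le e^{-(6-12\epsilon)t}\sigma^2$. Insert this in (9).

**Lower bound.** By (8), $\frac d{dt}(e^{3t}\mathbb E_tT_t)=-2e^{3t}\mathbb E_tP_t$. The preceding estimate bounds its norm by $6\epsilon\sigma e^{6\epsilon t}$. Thus
$$\|e^{3t}\mathbb E_tT_t-\mathbb E_0T_0\|\le(e^{6\epsilon t}-1)\sigma .$$
Since $\|\mathbb E_0T_0\|\le\sigma$,
$$\mathbb E_t\|T_t\|^2\ge\|\mathbb E_tT_t\|^2\ge e^{-6t}\big(\|\mathbb E_0T_0\|^2-2(e^{6\epsilon t}-1)\sigma^2\big).$$
Insert this in (9). ∎

We need a version whose assumptions are local.

**Lemma 6.** There is an absolute $\epsilon_0>0$ with the following property. Let $\epsilon\le\epsilon_0$, $\rho^2\ge8K$ and $L\ge1$. Suppose that $U$ is $C^4$ on $|x|\le2\rho$, that $\nabla U(0)=0$, and that on this ball
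$$\|\nabla^2U-\mathrm{Id}\|_{\rm op}\le\epsilon,\qquad\|\nabla^3U\|\le L .$$
Then $\nu\propto e^{-U}1_{|x|<\rho}$ satisfies
$$\Big|D(\nu)-\tfrac1{12}\mathbb E_\nu\|\nabla^3U\|^2\Big|\le C\Big(\epsilon\,\mathbb E_\nu\|\nabla^3U\|^2+\mathbb E_\nu\|\nabla^4U\|^2+L^2e^{-\rho^2/32}\Big).$$

*Proof.* Fix a smooth function $0\le\theta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[3,\infty)$. Put
$$u(x)=\theta(|x|^2/\rho^2)\,\big(U(x)-U(0)-|x|^2/2\big).$$
For $j\le3$, the $j$th derivative of the first factor has operator norm at most $C\rho^{-j}$. For $j\le2$, that of the second factor has operator norm at most $C\epsilon\rho^{2-j}$. Leibniz's rule and (1) give
$$|u|\le\epsilon|x|^2/2,\qquad\|\nabla^2u\|_{\rm op}\le C\epsilon,\qquad\|\nabla^3u\|\le L+C\rho .$$
So Lemma 5 applies to $\mu\propto e^{-|x|^2/2-u}$, and $\nu$ is $\mu$ conditioned on $|x|<\rho$.

For $\epsilon\le1/8$, comparison with Gaussian integrals gives
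$$\mathbb E_\mu e^{|x|^2/4}\le\Big(\frac{1+\epsilon}{1/2-\epsilon}\Big)^{K/2}\le e^K .$$
Hence $q:=\mu(|x|\ge\rho)\le e^{-\rho^2/8}$.

Let $\Phi=\frac K2\ln(2\pi e)+\ln\frac{d\mu}{dx}-\frac12\ln\det(\mathrm{Id}+\nabla^2u)$. Then $D(\mu)=\mathbb E_\mu\Phi$ and $D(\nu)=\mathbb E_\nu\Phi-\ln(1-q)$. Also $|\Phi|\le C(K+|x|^2)$, so $\|\Phi\|_{L^2(\mu)}\le CK$. By Cauchy–Schwarz,
$$|D(\mu)-D(\nu)|\le CK\sqrt q\le Ce^{-\rho^2/32}.$$

Replacing $\mu$ by $\nu$ changes each of $\mathbb E\|\nabla^3u\|^2$ and $\|\mathbb E\nabla^3u\|^2$ by at most $Cq(L+\rho)^2\le CL^2e^{-\rho^2/32}$. On the support of $\nu$ we have $\nabla^3u=\nabla^3U$. Finally, Brascamp–Lieb, applied to each entry, gives
$$\mathbb E_\nu\|\nabla^3U\|^2-\|\mathbb E_\nu\nabla^3U\|^2\le2\,\mathbb E_\nu\|\nabla^4U\|^2 .$$
The claim follows from Lemma 5. ∎

## 6. Proof of Theorem 2

The following proposition serves for both Theorems 2 and 3.

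**Proposition 7.** Let $A,\eta,a$ be as in Theorem 2. Suppose $V_r\in C^4(\Omega)$, $\Lambda\le N^A$ and $\epsilon_N\to0$. Suppose that on an event $\mathcal F$ of probability at least $1-AN^{-\eta}$:

1. the eigenvalues of $H$ lie in $[N/A,AN]$;
2. $|\hat x(R)-X|\le a$ and $|\nabla V|\le aN$;
3. the ball $|y-X|\le\sqrt a$ lies in $\Omega$, and on it $\|H_R(y)-H_R(X)\|_{\rm op}\le\epsilon_NN$ and $\|\nabla^3V_R(y)\|\le N^A$.

Then for large $N$ there is an event $\mathcal E$, containing $\mathcal F$ up to a null set, such that

$$I-I_G=\big(\tfrac1{12}+o(1)\big)k_3+\tfrac12\mathbb E\big[1_{\mathcal E}\ln\det(G^{-1}H)\big]+O\big(k_4+KN^{-\eta}\ln N\big), \tag{10}$$

where $k_j=\mathbb E[1_{\mathcal E}\|\nabla^jV\|_H^2]$. On $\mathcal E$, the eigenvalues of $H$ lie in $[N/(2A),2AN]$. For each $(y,r)\in\mathcal E$ there is $(x,r)\in\mathcal F$ with $|y-x|\le\sqrt a$.

*Proof.* If $\mathbb P(\mathcal F\mid R=r)=0$, set $S(r)=\emptyset$. Otherwise, take any $x$ with $(x,r)\in\mathcal F$.

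For large $N$, the ball $\mathcal B_r=\{|y-\hat x(r)|\le\sqrt a/2\}$ contains $x$ and lies within distance $\sqrt a$ of $x$. On it the eigenvalues of $H_r$ lie in $[N/(2A),2AN]$, and so
$$V_r(y)\ge V_r(x)-aN|y-x|+\frac N{4A}|y-x|^2 .$$
The unique minimizer $m$ of $V_r$ on $\mathcal B_r$ therefore satisfies $|m-x|\le4Aa$. It is an interior critical point, and it depends only on $r$.

Put $H_0=H_r(m)$, $\rho^2=33A^3Na^2$, and
$$S(r)=\{y:(y-m)^TH_0(y-m)<\rho^2\}.$$
Then $x\in S(r)$, so $\mathcal E=\{X\in S(R)\}$ contains $\mathcal F$ almost surely. The doubled ellipsoid has Euclidean radius $O(a)$, so it lies in $\mathcal B_r$.

In the coordinates $H_0^{1/2}(y-m)$, Lemma 6 applies with $\epsilon=O(\epsilon_N)$ and $L=N^{O(1)}$. Since $\rho^2\ge32\ln^2N$, its last error term is smaller than every power of $1/N$. On $S(r)$, the norms $\|\cdot\|_{H_0}$ and $\|\cdot\|_H$ agree up to a uniform factor $1+o(1)$. Substituting into (3) proves (10). ∎

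**Proof of Theorem 2.** Let $\mathcal F$ be the event in (H2). Proposition 7 applies, after enlarging $A$, with $\epsilon_N=O(\sqrt a)$.

By (1), on $\mathcal E$ we have $\|\nabla^3V\|_H^2=O(K^2/N)$ and $\|\nabla^4V\|_H^2=O(K^3/N^2)$. The remainder in (10) is therefore $o(K^2/N)$.

Also $|\ln\det H|=O(K\ln N)$ on $\mathcal E$, and $\mathbb P(\mathcal E\setminus\mathcal F)=O(N^{-\eta})$. With Lemma 4, this lets us replace $\mathcal E$ by $\mathcal F$ in (10) at a cost $o(K^2/N)$.

On $\mathcal F$, the matrix $B$ of Section 4 satisfies $\|B\|_{\rm op}=O(a)$. Hence
$$\|\nabla^3V\|_H^2=(1+O(a))\|\nabla^3V\|_G^2,\qquad \ln\det(G^{-1}H)=\operatorname{tr}B-\big(\tfrac12+O(a)\big)\|B\|^2 .$$
By (H1) and Cauchy–Schwarz, $\kappa,\beta=O(K^2/N)$ and
$$\mathbb E\big[1_{\mathcal F^c}(\|\nabla^3V\|_G^2+\|B\|^2)\big]=o(K^2/N).$$
By (4), $\mathbb E[1_{\mathcal F}\operatorname{tr}B]=O(K^{3/2}N^{-(1+\eta)/2})=o(K^2/N)$. Thus (10) becomes $I-I_G=\kappa/12-\beta/4+o(K^2/N)$. ∎

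## 7. Proof of Theorem 3

For fixed weights,
$$H=G=K\,\mathrm{Id}+\sum_n\psi''(w_n\cdot X)\,w_nw_n^T .$$
So $I\ge I_G$ by Theorem 1(c).

Equations (2) and (3), Lemma 4 and Proposition 7 never use the relation $G=\mathbb E[H|X]$. They hold for any positive definite matrix function $G$ of the stimulus and response with $\Lambda<\infty$. We apply them to the enlarged response $(w,R)$ with $G=H$. The left side of (10) is then $\mathbb E_w[I-I_G]$, the determinant term vanishes, and $\Lambda=N^{O(1)}$.

**Step 1: the good event.** Put $a=(K/N)^{1/4}$ and $k=\lceil9N\sqrt a\rceil$. Let $M(x)=\mathbb E_w[\psi''(w\cdot x)ww^T]$ and $m_j(s)=\mathbb E[Z^j\psi''(sZ)]$. The matrix $M(x)$ has eigenvalue $m_2(|x|)$ along $x$ and eigenvalue $m_0(|x|)$ on $x^\perp$.

Let $\mathcal F$ be the event on which:

- $1/2\le|X|\le2$;
- $\|H-NM(X)\|_{\rm op}+|\nabla V|\le C\sqrt{NK}$;
- $\|\sum_nw_nw_n^T\|_{\rm op}\le9N$;
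- $\|\sum_{n\in S}w_nw_n^T\|_{\rm op}\le C(K+k\ln(eN/k))$ for every index set $S$ with $|S|\le k$.

We claim that $\mathbb P(\mathcal F^c)\le Ce^{-K/C}$, which is smaller than every power of $1/N$. The first item is a chi-square tail bound.

For the second, condition on $X$. Then $H-K\,\mathrm{Id}-NM(X)$ and
$$\nabla V-KX=-\sum_n(R_n-\psi'(w_n\cdot X))w_n$$
are sums of independent centred terms. Their quadratic and linear forms on unit vectors are, respectively, uniformly subexponential and subgaussian. Apply Bernstein's inequality on a $1/4$-net of the sphere, of size at most $9^K$.

The last two items follow by a union bound from the fact that a $k\times K$ standard Gaussian matrix has norm above $\sqrt k+\sqrt K+t$ with probability at most $2e^{-t^2/C}$. See [16] for these standard estimates.

We now check the conditions of Proposition 7 on $\mathcal F$. Condition 1 is immediate.

If $|y-X|\le\sqrt a$, then $\sum_n(w_n\cdot(y-X))^2\le9Na$. So at most $k$ indices satisfy $|w_n\cdot(y-X)|>a^{1/4}$. Treating those indices separately and using $0\le\psi''\le1$ and $|\psi'''|\le1$ gives
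$$\|H(y)-H(X)\|_{\rm op}\le9Na^{1/4}+C(K+k\ln(eN/k))=o(N).$$
Also $\|\nabla^3V(y)\|\le\sum_n|w_n|^3\le27N^{5/2}$. This is condition 3.

Since $|\nabla V|\le Ca^2N$, local strong convexity gives a critical point within $O(a^2)$ of $X$. As $V$ is globally strictly convex, this point is the posterior mode. Taking the mode as $\hat x$ gives condition 2.

Proposition 7, with $\eta=3$, now yields

$$\mathbb E_w[I-I_G]=\big(\tfrac1{12}+o(1)\big)k_3+O(k_4)+o(K/N). \tag{11}$$

**Step 2: the tensors.** Given $X=x$, for $j=3,4$ the tensor $\nabla^jV$ is a sum of $N$ independent copies of $Y_j=\psi^{(j)}(w\cdot x)w^{\otimes j}$. In any Euclidean norm depending only on $x$,

$$\mathbb E_w\|\nabla^jV\|^2=N\,\mathbb E\|Y_j\|^2+N(N-1)\|\mathbb EY_j\|^2 . \tag{12}$$

Rotate so that $x=se_1$. The entries of $\mathbb EY_j$ are bounded. They vanish unless every index other than $1$ occurs an even number of times.

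For $j=4$, this gives $\|\mathbb EY_4\|^2=O(K^2)$, while $\mathbb E\|Y_4\|^2=O(K^4)$. Therefore
$$k_4=O(K^2/N^2+K^4/N^3)=o(K/N+K^3/N^2).$$

For $j=3$, uniformly in $s\in[1/2,2]$,
$$\mathbb E\|Y_3\|_{M(x)}^2=\mathbb E\big[\psi'''(w\cdot x)^2(w^TM(x)^{-1}w)^3\big]=(1+o(1))K^3\,\frac{\mathbb E[\psi'''(sZ)^2]}{m_0(s)^3},$$
$$\|\mathbb EY_3\|_{M(x)}^2=3(K-1)\frac{(\mathbb E[Z\psi'''(sZ)])^2}{m_0(s)^2m_2(s)}+O(1).$$

On $\mathcal F$, the norms $\|\cdot\|_H$ and $\|\cdot\|_{NM(X)}$ agree up to a factor $1+o(1)$. Since $\|\nabla^3V\|\le\sum_n|w_n|^3$ has moments polynomial in $N$, Cauchy–Schwarz makes the contribution of $\mathcal F^c$ negligible. Finally, $|X|\to1$ in probability. Hence (12) gives
$$k_3=(12+o(1))\big(c_1K/N+c_2K^3/N^2\big).$$
Both constants are positive because $t\psi'''(t)<0$ for $t\ne0$. With (11), this proves the first assertion.

**Step 3: the classical formula.** We have $I_G-I_F=\frac12\mathbb E\ln\det(\mathrm{Id}+KJ^{-1})$. Since $\psi''\le1/4$, the mean eigenvalue of $J$, averaged over $w$ and $X$, is at most $N/4$. The function $t\mapsto\ln(1+K/t)$ is convex and decreasing. Thus
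$$\mathbb E_w[I-I_F]\ge\mathbb E_w[I_G-I_F]\ge\tfrac K2\ln(1+4K/N)=(2-o(1))K^2/N .\qquad∎$$

Because $H\succeq\mathrm{Id}$, the same rare-event estimate gives $\mathbb E_w\tau=(1+o(1))k_3$. So the constant $1/6$ in Theorem 1(c) is within a factor $2$ of optimal.

## 8. Examples and counterexamples

**Nonlinear tuning with correlated Gaussian noise.** After whitening a fixed noise covariance, write $R=f(X)+Z$, with $X$ and $Z$ independent standard Gaussian vectors in $\mathbb R^K$ and $\mathbb R^N$. Suppose $f\in C^4$ and $|f(x)-f(y)|\ge c\sqrt N|x-y|$. Suppose also that all derivatives of $f$ of orders $1$ to $4$, along unit vectors, have norm $O(\sqrt N)$ uniformly. Then Theorem 2 applies for every $K=o(N)$.

To check this, put $\ell=K+\ln^2N$. The eigenvalues of $G$ are of order $N$. Outside an event of probability $O(e^{-\ell})$:

- $|Z|\le2\sqrt N$, which gives the third- and fourth-derivative bounds by Leibniz's rule.
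- $\nabla V=X-(\nabla f)^TZ$ and $H-G=-Z\cdot\nabla^2f$ have operator norms $O(\sqrt{N\ell})$, by a net argument.
- The least-squares decoder satisfies $|f(\hat x)-f(X)|^2\le2Z\cdot(f(\hat x)-f(X))$, so $|\hat x-X|\le4/c$. The supremum of the right side over that ball is $O(\sqrt{N\ell})$, by Sudakov–Fernique and Gaussian concentration [16]. Hence $|\hat x-X|^2=O(\sqrt{\ell/N})$.

So (H2) holds with $a$ a constant multiple of $(\ell/N)^{1/4}$. For (H1), $\Lambda$ is polynomial in $N$, the entries of $H-G$ are conditionally Gaussian with variance $O(N)$, and $\|\nabla^3V\|_{\rm op}=O(N+\sqrt N|Z|)$.

**The order $K^2/N$ is attained.** Let $R_n=(w_n,\,w_n\cdot X+Z_n)$, with $X,w_n,Z_n$ independent and standard Gaussian. Then $H=\mathrm{Id}+\sum_nw_nw_n^T$ and $G=(N+1)\mathrm{Id}$. The hypotheses of Theorem 2 follow from the Bernstein estimates of Section 7, with the posterior mode as decoder. Here $\kappa=0$ and $\beta=NK(K+1)/(N+1)^2$. Therefore
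$$I-I_G=-(1+o(1))\frac{K(K+1)}{4N}.$$

**The hypotheses of [1] do not imply an $O(1/N)$ error.** We use the labels C1, C2 and $\xi$ of that paper. Each direction of its estimate can fail with $K=1$.

*A boundary.* Let $X$ be uniform on $[0,1]$ and $R_n=X+Z_n$, with independent standard Gaussian noise. The log-likelihood has constant second derivative $-N$, so $\xi=0$, and C1 and C2 hold. However, $I-I_G=h(X+Z/\sqrt N)$. The density of $X+Z/\sqrt N$ is at most $1$, and it stays away from $0$ and $1$ on $[0,N^{-1/2}]$. Hence $I-I_G\ge cN^{-1/2}$ for some $c>0$.

*A rare loss of precision.* Let $X\sim\mathcal N(0,1)$ and $R_n=X+\sigma Z_n$, where $\sigma$ is independent of $(X,Z)$ and is observed. Let $\sigma^2=\sqrt N$ with probability $1/N$, and $\sigma^2=1$ otherwise. Every even moment of $(H-G)/N$ is $O(1/N)$, and $\xi=O(N^{-3/2})$. The posterior is Gaussian with precision at least $\sqrt N$, so C1 and C2 hold. Yet
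$$I-I_G=\frac{N-1}{2N}\ln(1+N)+\frac{\ln(1+\sqrt N)}{2N}-\frac12\ln(N+N^{-1/2})=-\frac{\ln N}{4N}+O(1/N).$$

The first example is excluded by our requirement that the joint density be $C^1$ on all of $\mathbb R^K$. The second is excluded from Theorem 2 by (H1) and (H2).
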